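\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\cD{\mathcal D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\let\phi=\varphi

\title{\bf Contact sets and approximation numbers on the Dirichlet space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza proved that every compact subset of the circle with zero logarithmic capacity is the contact set of a symbol which equals $1$ there, and whose composition operator on the Dirichlet space has approximation numbers below any given sub-exponential rate. We give a short proof, starting from the definition of capacity. The symbol is a convex combination of M\"obius images of a single function, and the estimate comes from splitting one integral in two.}

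\section{Introduction}

\subsection{Organization of the paper}

How small can a composition operator on the Dirichlet space be if its symbol touches the unit circle on a given compact set $K$? Gallardo-Guti\'errez and Gonz\'alez \cite{GG} showed that it can be Hilbert--Schmidt only if $K$ has logarithmic capacity zero. For each such $K$, El-Fallah, Kellay, Shabankhah and Youssfi \cite{EKSY} found a Hilbert--Schmidt example. Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza obtained approximation numbers $O(\e^{-b\sqrt n})$ in \cite{contact}, and then $O(\e^{-n\eps_n})$, for an arbitrary sequence $\eps_n\to0$, in \cite[Theorem~4.1]{LLQR}. This last theorem is the one we reprove.

The proof in \cite{LLQR} takes a symbol $\gamma\circ q$ and rests on three results. The first gives a function $q$ peaking on $K$ whose composition operator is bounded \cite[Theorem~4.2]{contact}. The second gives a conformal map $\gamma$, continuous up to the boundary, onto a sufficiently thin cusp \cite[Lemma~4.3]{LLQR}. The third bounds approximation numbers by integrals of the counting function over dyadic annuli \cite[Theorem~2.9]{LLQR}.

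None of these is used here. We only need a function $F$ with finite Dirichlet integral and real part bounded below, which becomes infinite exactly on $K$. Every average of the functions $F/(F+R)$, $R\geq3$, then peaks on $K$ and has derivative dominated by $|F'|$. Giving some weight to very large values of $R$ keeps the average away from the circle, except on a set which carries almost none of the Dirichlet integral of $F$. Boundedness of the operator and the decay of its approximation numbers follow together.

In Section~2, we construct $F$. Its existence is essentially due to Carleson \cite{Carleson}, and to Brown and Cohn \cite{BC} for the continuity off $K$; see also \cite[Chapter~3]{Primer}. We include a complete proof. It applies the classical variational argument for equilibrium measures to dilated energies, which are also used by Chalmoukis and Hartz \cite{CH}. Their kernels are continuous, so no theorem of potential theory is required.

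In Section~3, we prove the theorem. Some of the devices there are also borrowed. Passing from $f$ to $f/(f+1)$ is the usual way to produce a peak function, as in \cite[Theorem~3.1]{EKSY}, and convex series are a standard tool for peak functions (see Bishop \cite{Bishop}). Approximation numbers are estimated through the norms of the powers of the symbol in \cite[Theorem~2.1, Lemma~3.2 and Corollary~3.3]{LLQR}. What appears to be new is the symbol \eqref{symbol}, for which this elementary estimate already gives the full result.

\subsection{Notation and background}

Let $\D$ be the open unit disk, $\T$ its boundary, and $dA=dx\,dy/\pi$. The Dirichlet space $\cD$ is the Hilbert space of analytic functions $f(z)=\sum_{k\geq0}c_kz^k$ on $\D$ for which
\[
\|f\|_{\cD}^2=|f(0)|^2+\int_\D|f'|^2\,dA=|c_0|^2+\sum_{k\geq1}k\,|c_k|^2
\]
is finite, and $\cD_*=\{f\in\cD\,;\ f(0)=0\}$. The disk algebra $A(\D)$ consists of the functions continuous on $\overline\D$ and analytic in $\D$.

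For a Schur function $\phi$, that is, an analytic map $\D\to\D$, we write $C_\phi f=f\circ\phi$. If moreover $\phi\in A(\D)$, its contact set is
\[
E_\phi=\{\zeta\in\T\,;\ |\phi(\zeta)|=1\}.
\]
The approximation numbers of an operator $T$ are
\[
a_n(T)=\inf\{\|T-S\|\,;\ {\rm rank}\,S<n\},\qquad n\geq1.
\]

For a compact set $K\subseteq\T$, let $P(K)$ be the weak-$*$ compact set of probability measures on $K$, and put $\widehat\mu(k)=\int\bar\xi^{\,k}\,d\mu(\xi)$. By definition, $K$ has logarithmic capacity zero, written ${\rm Cap}\,K=0$, if
\begin{equation}\label{capacity}
\iint\log\frac1{|\zeta-\xi|}\,d\mu(\zeta)\,d\mu(\xi)=+\infty\qquad\text{for every }\mu\in P(K).
\end{equation}

The constants implied by $\lesssim$ may depend on $K$ and on the sequence $(\eps_n)$, but not on the indices $k,n$ or on the function $f$.

\section{Sets of capacity zero}

\begin{lemma}\label{potential}
Let $K\subseteq\T$ be compact, with ${\rm Cap}\,K=0$. There is a function $F\in\cD_*$, extending continuously to $\overline\D\setminus K$, such that $\Re F\geq-1$ and such that $\Re F(z)\to+\infty$ whenever $z\in\overline\D\setminus K$ tends to a point of $K$.
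\end{lemma}

\noindent{\bf Proof.} If $K$ is empty, take $F(z)=z$. Otherwise, let $L(w)=\log\frac1{1-w}$ and set, for $0<r<1$ and $\mu\in P(K)$:
\begin{align*}
g_{r,\mu}(z)&=\int L(rz\bar\xi)\,d\mu(\xi)=\sum_{k\geq1}\frac{r^k}{k}\,\widehat\mu(k)\,z^k,\\
I_r(\mu)&=\iint\Re L(r\zeta\bar\xi)\,d\mu(\zeta)\,d\mu(\xi)=\sum_{k\geq1}\frac{r^k}{k}\,|\widehat\mu(k)|^2.
\end{align*}
The series show that $g_{r,\mu}\in A(\D)\cap\cD_*$ with $\|g_{r,\mu}\|_{\cD}^2\leq I_r(\mu)$, and that $I_r(\mu)$ is weak-$*$ continuous in $\mu$ and non-decreasing in $r$. Since $\Re L\geq-\log2>-1$ on $\D$, Fatou's lemma and \eqref{capacity} give $I_r(\mu)\to\infty$ as $r\to1$.

Fix $j\geq1$. The open sets $\{I_r>4^j\}$ increase with $r$ and cover the compact set $P(K)$, so one of them equals $P(K)$. For this $r$, let $\mu$ minimize $I_r$, and put $m=I_r(\mu)>4^j$. If $\delta_\zeta$ is the point mass at $\zeta\in K$, then for $0\leq t\leq1$:
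\[
m\leq I_r\big((1-t)\mu+t\delta_\zeta\big)=(1-t)^2m+2t(1-t)\,\Re g_{r,\mu}(\zeta)+t^2L(r).
\]
Differentiating at $t=0$ gives $\Re g_{r,\mu}(\zeta)\geq m$. Hence $f_j=g_{r,\mu}/m$ satisfies:
\begin{equation}\label{pieces}
\|f_j\|_{\cD}\leq2^{-j},\qquad \Re f_j\geq-4^{-j}\ \text{ on }\overline\D,\qquad \Re f_j\geq1\ \text{ on }K.
\end{equation}

Let $F=\sum_{j\geq1}f_j$. By \eqref{pieces}, $F\in\cD_*$ and $\Re F\geq-1$. If $z\in\overline\D$ is at distance at least $d>0$ from $K$, then for all $\xi\in K$ and $0<r<1$:
\[
d\leq|\xi-rz|+(1-r)\leq2\,|1-rz\bar\xi|\leq4.
\]
As $|{\rm Im}\,L|\leq\pi/2$, it follows that $|f_j(z)|\leq C_d\,4^{-j}$, where $C_d$ depends only on $d$. So the series converges locally uniformly on $\overline\D\setminus K$, and $F$ is continuous there. Finally, $\Re F\geq\sum_{j\leq N}\Re f_j-1$ for every $N$, so the lower limit of $\Re F$ at any point of $K$ is at least $N-1$. \qed

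\section{Symbols with a prescribed set of contact points}

The following is \cite[Theorem~4.1]{LLQR}, with the added normalization $\phi(0)=0$.

\begin{theorem}\label{main}
Suppose that $K\subseteq\T$ is compact with ${\rm Cap}\,K=0$, and that $\eps_n>0$ tends to $0$. Then there is a Schur function $\phi$ such that $C_\phi$ is bounded on $\cD$ and:

\smallskip
1) $\phi\in A(\D)\cap\cD_*$;

\smallskip
2) $E_\phi=\{\zeta\in\T\,;\ \phi(\zeta)=1\}=K$;

\smallskip
3) $a_n(C_\phi)\lesssim\e^{-n\eps_n}$ for $n\geq1$, both on $\cD$ and on $\cD_*$.
\end{theorem}

\subsection{Proof of 1) and 2)}

Put $b_k=\max_{n\leq k+1}n\eps_n$. Since $\eps_n\to0$, we have $b_k/k\to0$. We can therefore choose $1=\eta_1\geq\eta_2\geq\cdots$, tending to $0$, such that
\begin{equation}\label{weights}
k\eta_k\geq2b_k+3\log k\qquad\text{for all large }k.
\end{equation}
Let $F$ be given by Lemma~\ref{potential}. Since $|F'|^2$ is integrable, we can choose $1\leq R_1\leq R_2\leq\cdots$ such that
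\begin{equation}\label{levels}
\int_{\{|F|>R_k\}}|F'|^2\,dA\leq\e^{-k},\qquad k\geq1.
\end{equation}
The symbol is the convex combination
\begin{equation}\label{symbol}
\phi=\sum_{j\geq1}(\eta_j-\eta_{j+1})\,q_j,\qquad\text{where}\quad q_j=\frac{F}{F+3R_j}\,.
\end{equation}

From $\Re F\geq-1$ and $R_j\geq1$, we get $|F+3R_j|>|F|$ and $|F+3R_j|\geq2R_j$. Thus $|q_j|<1$ on $\overline\D\setminus K$, and on $\D$:
\begin{equation}\label{moebius}
|q_j|\leq\frac{|F|}{2R_j}\,,\qquad |q_j'|=\frac{3R_j\,|F'|}{|F+3R_j|^2}\leq|F'|.
\end{equation}
Since $F$ tends to infinity at each point of $K$, setting $q_j=1$ on $K$ makes $q_j$ an element of $A(\D)$.

The weights in \eqref{symbol} are non-negative with sum $1$, so the series converges uniformly on $\overline\D$. Therefore $\phi\in A(\D)$, $\phi(0)=0$, $\phi=1$ on $K$, $|\phi|<1$ on $\overline\D\setminus K$, and $|\phi'|\leq|F'|$ on $\D$. This proves 1) and 2).

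\subsection{Proof of boundedness and of 3)}

At a point of $\D$ where $|F|\leq R_k$, \eqref{moebius} gives $|q_j|\leq1/2$ for all $j\geq k$. These indices have total weight $\eta_k$, so at such a point:
\[
|\phi|\leq1-\eta_k/2\leq\e^{-\eta_k/2}.
\]
On the rest of the disk we use $|\phi|\leq1$ and \eqref{levels}. Since $|\phi'|\leq|F'|$ and $\eta_k\leq1$, we obtain, for all $k\geq1$:
\begin{equation}\label{powers}
\begin{split}
\frac{\|\phi^k\|_{\cD}^2}{k}=k\int_\D|\phi|^{2k-2}|\phi'|^2\,dA
&\leq k\,\big(\e^{-(k-1)\eta_k}\|F\|_{\cD}^2+\e^{-k}\big)\\
&\lesssim k\,\e^{-k\eta_k}\lesssim\frac{\e^{-2b_k}}{k^2}\,,
\end{split}
\end{equation}
the last step by \eqref{weights}.

Now let $f(z)=\sum_{k\geq0}c_kz^k\in\cD$ and $n\geq2$. We have $b_k\geq n\eps_n$ for $k\geq n-1$, so the Cauchy--Schwarz inequality and \eqref{powers} give:
\begin{equation}\label{tail}
\sum_{k\geq n-1}|c_k|\,\|\phi^k\|_{\cD}
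\leq\|f\|_{\cD}\bigg(\sum_{k\geq n-1}\frac{\|\phi^k\|_{\cD}^2}{k}\bigg)^{1/2}
\lesssim\e^{-n\eps_n}\|f\|_{\cD}.
\end{equation}
With $n=2$, this shows that the series $f\circ\phi=\sum_{k\geq0}c_k\phi^k$ converges in $\cD$ and that $C_\phi$ is bounded, which takes care of $a_1(C_\phi)=\|C_\phi\|$. For $n\geq2$, the operator $T_nf=\sum_{k=0}^{n-2}c_k\phi^k$ has rank less than $n$, and \eqref{tail} yields:
\[
a_n(C_\phi)\leq\|C_\phi-T_n\|\lesssim\e^{-n\eps_n}.
\]
Both $C_\phi$ and $T_n$ leave $\cD_*$ invariant, so the same bound holds there. Theorem~\ref{main} follows. \qed

\bigskip

\noindent{\bf Remarks.} 1) The case $K=\{1\}$ gives \cite[Theorem~2.8]{LLQR}, on almost geometric decay for a symbol with $\|\phi\|_\infty=1$. When $K\neq\emptyset$, geometric decay itself is impossible, by \cite[Theorem~2.2]{LLQR}.

\smallskip

2) The proof also works for $0<\alpha\leq1$ in the space $\cD_\alpha$ obtained by replacing $dA$ with $(1-|z|^2)^\alpha\,dA$, where $\|f\|_{\cD_\alpha}^2$ is comparable to $|c_0|^2+\sum_{k\geq1}k^{1-\alpha}|c_k|^2$. The hypothesis on $K$ becomes:
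\[
\sum_{k\geq1}k^{\alpha-1}|\widehat\mu(k)|^2=\infty\qquad\text{for every }\mu\in P(K).
\]
In Lemma~\ref{potential}, take $L(w)=(1-w)^{-\alpha}-1$. Its Taylor coefficients are positive and comparable to $k^{\alpha-1}$ for $k\geq1$, so $\|g_{r,\mu}\|_{\cD_\alpha}^2\leq C_\alpha I_r(\mu)$, and $I_r(\mu)\to\infty$ by monotone convergence. Moreover $\Re L\geq-1$ and $L$ is bounded away from the point $1$, so the rest of that proof is unchanged. In Section~3, use the weighted measure, replace $3\log k$ by $4\log k$ in \eqref{weights}, and divide $\|\phi^k\|^2$ by $k^{1-\alpha}$ instead of $k$ in \eqref{powers} and \eqref{tail}.

For $\alpha=1$ the space is $H^2$, and the hypothesis holds whenever $K$ has Lebesgue measure zero, because a measure with square-summable Fourier coefficients is absolutely continuous. We thus also recover the Hardy space theorem of Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite[Theorem~5.4]{LQR}.

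\noindent{\small Statements are cited by their numbers in the arXiv versions.}

\end{document}
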